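\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,tikz}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\vtx}[4]{%
\begin{tikzpicture}[scale=.7,
 every node/.style={circle,draw,fill=white,inner sep=0pt,minimum size=14pt}]
\draw (-1,0)--(1,0) (0,-1)--(0,1);
\node at (-1,0) {$#1$}; \node at (0,1) {$#2$};
\node at (1,0) {$#3$}; \node at (0,-1) {$#4$};
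\end{tikzpicture}}

\title{One Operator for Frozen Pipes: A Short Proof of the Lattice Formula for Biaxial Grothendieck Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brubaker, Frechette, Hardt, Tibor, and Weber proved that the biaxial double $(\beta,q)$-Grothendieck polynomials are partition functions of a solvable lattice model, and that they specialize to the double $\beta$-Grothendieck polynomials and to their duals. We give a short proof from the definitions. All of the Boltzmann weights come from one constant operator, whose quadratic relation reduces the Yang-Baxter equation to an evident identity on sorted words. The specialization to the dual polynomials follows from one divided difference of a product of two factors. The proof needs no quantum groups, no enumeration of boundary conditions, and no prior results on Grothendieck polynomials. It also shows that two symmetries, proved by those authors at $q=0$, hold for all $q$.
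\end{abstract}

\section{Introduction}\label{intro}

A lattice model assigns local weights to labelings of the edges of a grid, and its \emph{partition function} is the total weight of the labelings with a given boundary. The model is \emph{solvable} when its weights satisfy Yang-Baxter equations. These equations control the effect of exchanging two neighboring rows or columns, and so they lead to divided difference recursions for the partition function.

Recursions of the same kind define the Grothendieck polynomials of Lascoux and Sch\"utzenberger, which represent Schubert classes in the $K$-theory of the flag variety, and the dual polynomials \cite{LS}. Fomin and Kirillov \cite{FK} introduced a parameter $\beta$, which Hudson \cite{Hudson} interpreted in connective $K$-theory. Brubaker, Frechette, Hardt, Tibor, and Weber \cite{Frozen} added a parameter $q$ and a second permutation. Their main theorem realizes the resulting \emph{biaxial} polynomials in a solvable \emph{chromatic} model, and recovers both older families at $q=0$. Related models appear in the work of Buciumas and Scrimshaw \cite{BS} and of Knutson and Zinn-Justin \cite{KZJ}.

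The proof in \cite{Frozen} draws on several outside results. Solvability comes from the $R$-matrix of $U_q(\widehat{\mathfrak{sl}}_{n+1})$ and Reshetikhin's theorem on Drinfeld twists \cite{Resh}. The braid relations for deformed divided differences are needed to define the polynomials. The dual polynomials are reached through a correspondence between the states of two systems, a formal inversion of the variables, and the known identity $\cG^{(\beta)}_w(\bx;\by)=\cG^{(\beta)}_{w^{-1}}(\by;\bx)$. For a related model, the later paper \cite{BBHS} avoids quantum groups by reducing to a few colors and checking these by computer.

The proof below uses none of these ingredients. It rests on two small observations. First, if $T_1$ and $T_2$ satisfy the same quadratic relation, then the kernel of $T_1T_2T_1-T_2T_1T_2$ is stable under both. So the Yang-Baxter equation only has to be tested on weakly increasing words, where it comes down to a trivial identity. Second, the $i$-th operator in $\bx$ and the $(n-i)$-th operator in $\by$ agree on the initial polynomial of the recursion. This alone identifies the dual polynomials and gives the symmetry under $w\mapsto w^{-1}$.

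The framework is not new. From \cite{Frozen} we keep the frozen base case and the use of Baxter's train argument \cite{Baxter}. The operator $T$ is a renormalization of Jimbo's Hecke operator \cite{Jimbo}, and passing from it to a solution of the Yang-Baxter equation is Baxterization \cite{Jones}, in the form used by Lascoux, Leclerc, and Thibon \cite{LLT}. The closest precedent for Lemma~\ref{exchange} is the argument of Fomin and Kirillov \cite{FK} in a degenerate Hecke algebra, which corresponds to $q=0$. Colored six-vertex models are treated as Hecke algebra products by Borodin and Bufetov \cite{BB} and by Galashin \cite{Galashin}; reversing such a product is the source of the color-position symmetry in \cite{BB}. Moving divided differences from one set of variables to the other at the top polynomial is a familiar device for double Schubert polynomials; see \cite{MNS} for left and right operators in geometry. Everything we use from this framework is proved below.

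Section~\ref{polys} defines the polynomials, and Section~\ref{model} writes the model as a product of operators. In Sections~\ref{solvability} and~\ref{evaluation} we prove the main theorem of \cite{Frozen}, in the following form.

\begin{maintheorem}
Let $n\ge 1$ and $v,w\in S_n$.
\begin{enumerate}
\item The chromatic model is solvable in both rows and columns (Theorem~\ref{ybe}).
\item Its partition function is $Z(\mathfrak{S}_{v,w})=\cG^{(\beta,q)}_{v,w}(\bx;\by)$ (Theorem~\ref{partition}).
\item We have (Theorem~\ref{special})
\[
\cG^{(\beta,q)}_{1,w}(\bx;\by)=\cG^{(\beta,q)}_{1,w^{-1}}(\by;\bx),
\qquad
\cG^{(\beta,q)}_{w_0w^{-1},w_0}(\bx;\by)=\cG^{(\beta,q)}_{w_0w,w_0}(\by;\bx).
\]
At $q=0$, the first polynomial is the double $\beta$-Grothendieck polynomial $\cG^{(\beta)}_w(\bx;\by)$, and the second is its dual $\cH^{(\beta)}_w(\bx;\by)$.
\end{enumerate}
\end{maintheorem}

This contains Theorems 4.1, 5.3, and 5.7 and Proposition 5.5 of \cite{Frozen}, in the numbering of the arXiv version. There the two equalities in (c) are obtained only at $q=0$.

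\section{Grothendieck Polynomials and Their Biaxial Deformation}\label{polys}

Let $\beta$, $q$, $\bx=(x_1,\dots,x_n)$, and $\by=(y_1,\dots,y_n)$ be indeterminates. Throughout we write
\[
t=q^2,\qquad p=\beta(1-t),\qquad X_i=1+\beta x_i,\qquad Y_j=1+\beta y_j,\qquad x\oplus y=x+y+\beta xy,
\]
so that $1+\beta(x_i\oplus y_j)=X_iY_j$. The simple reflections of $S_n$ are $s_1,\dots,s_{n-1}$, the length function is $\ell$, and the longest element is $w_0$. Recall that $\ell(ws_i)<\ell(w)$ exactly when $w(i)>w(i+1)$, and that $w_0s_iw_0=s_{n-i}$.

Let $s_i^x$ exchange $x_i$ and $x_{i+1}$, and let $\partial_i^x=(x_i-x_{i+1})^{-1}(1-s_i^x)$. We use two deformations of $\partial_i^x$, whose second forms follow from the Leibniz rule:
\begin{equation}\label{operators}
\begin{aligned}
\pi_i^x&:=\partial_i^xX_{i+1}-tX_{i+1}\partial_i^x&&=(X_i-tX_{i+1})\partial_i^x-\beta,\\
\mu_i^x&:=X_i\partial_i^x-t\,\partial_i^xX_i&&=(X_i-tX_{i+1})\partial_i^x-\beta t.
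\end{aligned}
\end{equation}
In particular $\mu_i^x=\pi_i^x+p$. The same formulas in $\by$ define $\partial_i^y$, $\pi_i^y$, and $\mu_i^y$. Operators in $\bx$ commute with operators in $\by$, and all of them preserve $\mathbb{Z}[\beta,t,\bx,\by]$. In the notation of \cite{Frozen}, $\pi_i^x$ is $\pi_i^{(\beta,q)}$ and $\mu_i^y$ is $\widetilde{\pi}_i^{-1}$.

The recursions start from the polynomial
\[
G=(1-t)^n\prod_{i+j\le n}(x_i\oplus y_j)\prod_{i+j\ge n+2}(1-tX_iY_j),
\]
where $1\le i,j\le n$. It is unchanged when $\bx$ and $\by$ are exchanged.

\begin{definition}[\cite{Frozen}]\label{biaxial}
The \emph{biaxial double $(\beta,q)$-Grothendieck polynomials} are given by $\cG^{(\beta,q)}_{1,w_0}=G$ and the rules
\begin{itemize}
\item $\cG^{(\beta,q)}_{1,ws_i}=\pi_i^x\,\cG^{(\beta,q)}_{1,w}$ if $w(i)>w(i+1)$;
\item $\cG^{(\beta,q)}_{vs_i,w}=\mu_i^y\,\cG^{(\beta,q)}_{v,w}$ if $v(i)<v(i+1)$.
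\end{itemize}
\end{definition}

The dual $(\beta,q)$-polynomials of \cite{Frozen} are defined by $\cH^{(\beta,q)}_{w_0}=G$ and $\cH^{(\beta,q)}_{s_iw}=\mu_i^y\cH^{(\beta,q)}_w$ for $\ell(s_iw)<\ell(w)$. This is the second rule above with $v=w_0w^{-1}$, so $\cH^{(\beta,q)}_w$ is another name for $\cG^{(\beta,q)}_{w_0w^{-1},w_0}$.

\begin{definition}[\cite{LS,FK}]\label{classical}
The \emph{double $\beta$-Grothendieck polynomials} and their \emph{duals} are given by $\cG^{(\beta)}_{w_0}=\cH^{(\beta)}_{w_0}=\prod_{i+j\le n}(x_i\oplus y_j)$ and, for $w(i)>w(i+1)$,
\[
\cG^{(\beta)}_{ws_i}=\partial_i^x\big(X_{i+1}\,\cG^{(\beta)}_w\big),
\qquad
\cH^{(\beta)}_{ws_i}=X_i\,\partial_i^x\,\cH^{(\beta)}_w .
\]
\end{definition}

Each of these recursions has at most one solution. We do not assume that a solution exists, since our proofs will exhibit one.

\section{Writing the Chromatic Model with One Operator}\label{model}

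Take an $n\times n$ grid, with rows numbered from the top and columns from the left. A \emph{state} labels each edge by an element of the ordered set $1<2<\dots<n<+$, in such a way that every vertex appears in Figure~\ref{weights}. Its weight is the product of the weights of its vertices. In the system $\mathfrak{S}_{v,w}$, the top boundary reads $v(1),\dots,v(n)$ from the left, the left boundary reads $w(1),\dots,w(n)$ from the top, and all other boundary edges carry $+$. The partition function $Z_{v,w}=Z(\mathfrak{S}_{v,w})$ is the sum of the weights of the states with this boundary.

\begin{figure}[ht]
\[
\begin{array}{ccccc}
\toprule
\mathtt{a}&\mathtt{b}_1&\mathtt{b}_2&\mathtt{c}_1&\mathtt{c}_2\\
\midrule
\vtx{c}{c}{c}{c}&\vtx{b}{a}{b}{a}&\vtx{a}{b}{a}{b}&\vtx{b}{b}{a}{a}&\vtx{a}{a}{b}{b}\\
\midrule
1-t(1+\beta\xi)&\xi&\beta^2t\,\xi&(1-t)(1+\beta\xi)&1-t\\
\bottomrule
\end{array}
\]
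\caption{The weights of \cite{Frozen} in row $i$ and column $j$. Here $\xi=x_i\oplus y_j$, the labels satisfy $a<b$, and $c$ is any label.}
\label{weights}
\end{figure}

Let $V$ be the vector space over $\mathbb{C}(\beta,q,\bx,\by)$ with the labels as a basis. We write basis vectors of its tensor powers as words $\ket{ab\cdots}$, and dual basis vectors as $\bra{ab\cdots}$. Define $T$ on $V\otimes V$ by
\begin{equation}\label{T}
T\ket{ab}=\ket{ba},\qquad
T\ket{ba}=p\ket{ba}+\beta^2t\ket{ab},\qquad
T\ket{cc}=-\beta t\ket{cc}
\end{equation}
for $a<b$ and any $c$, and put
\[
L(\xi)=(1-t)+\xi\,T.
\]
Then Figure~\ref{weights} says that a vertex with north, east, west, and south labels $N,E,W,S$ has weight $\bra{WS}L(x_i\oplus y_j)\ket{NE}$. A subscript $k$ on an operator means that it acts on letters $k$ and $k+1$ of a word. Operators whose subscripts differ by at least $2$ commute.

\begin{proposition}\label{product}
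Form the operator
\begin{equation}\label{M}
M=\prod_{1\le i,j\le n}L_{i+j-1}(x_i\oplus y_j)
\end{equation}
on $V^{\otimes 2n}$, in any order in which the factor $(i,j)$ stands to the left of the factors $(i-1,j)$ and $(i,j+1)$. Then $M$ does not depend on the order, and
\[
Z_{v,w}=\bra{w,+^n}\,M\,\ket{v,+^n},
\]
where $v,+^n$ denotes the word $v(1)\cdots v(n)$ followed by $n$ letters $+$.
\end{proposition}

\begin{proof}
A staircase cut from the northwest corner of the grid to the southeast corner meets $2n$ edges, and so reads a word. Start with the cut along the top and right boundaries. Push it across the vertices one at a time, taking the factors of \eqref{M} from right to left, until it runs along the left and bottom boundaries. Crossing the vertex $(i,j)$ replaces its north and east labels, in positions $i+j-1$ and $i+j$, by its west and south labels. Summing over the interior labels is matrix multiplication. Thus each entry of $M$ is the partition function with the corresponding boundary, whichever order is used.
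\end{proof}

\section{Solvability of the Chromatic Model}\label{solvability}

We begin with the two relations satisfied by $T$.

\begin{lemma}\label{hecke}
We have $T^2=pT+\beta^2t$ and $T_1T_2T_1=T_2T_1T_2$.
\end{lemma}

\begin{proof}
On the span of $\ket{ab}$ and $\ket{ba}$, the operator $T$ is the companion matrix of $z^2-pz-\beta^2t=(z-\beta)(z+\beta t)$. On $\ket{cc}$ it acts by a root of this polynomial. This gives the first relation.

Let $D=T_1T_2T_1-T_2T_1T_2$, acting on $V^{\otimes 3}$. By the first relation,
\[
DT_1+T_2D=T_1T_2T_1^2-T_2^2T_1T_2=pD,
\]
and symmetrically $DT_2+T_1D=pD$. Hence $\ker D$ is stable under $T_1$ and $T_2$.

If $a\le b\le c$, then both triple products exchange each pair of letters of $\ket{abc}$ once, while that pair is in weakly increasing order. So both give $(-\beta t)^m\ket{cba}$, where $m$ is the number of pairs of equal letters. Thus $\ker D$ contains the weakly increasing words. Every word arises from one of these by repeatedly exchanging two adjacent letters that are in increasing order, and by \eqref{T} each such exchange is an application of $T_1$ or $T_2$. Therefore $D=0$.
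\end{proof}

Now define
\[
R(u,u')=(1-t)(1+\beta u)+(u'-u)\,T.
\]
This operator is invertible for independent variables $u,u'$, since its eigenvalues are $(1+\beta u)-t(1+\beta u')$ and $(1+\beta u')-t(1+\beta u)$. The entries of $R(x_i,x_j)$ and $R(y_i,y_j)$ are the row and column $R$-vertex weights of \cite{Frozen}.

\begin{theorem}\label{ybe}
The chromatic model is solvable. That is, with $R=R(u,u')$, it satisfies the row and column Yang-Baxter equations
\begin{align}
R_1\,L_2(u'\oplus z)\,L_1(u\oplus z)&=L_2(u\oplus z)\,L_1(u'\oplus z)\,R_2,\label{row}\\
L_1(u\oplus z)\,L_2(u'\oplus z)\,R_1&=R_2\,L_1(u'\oplus z)\,L_2(u\oplus z).\label{column}
\end{align}
\end{theorem}

\begin{proof}
Let $\zeta=\xi\oplus\eta$, and let $D$ be as above. Expanding gives
\begin{multline*}
L_1(\xi)L_2(\zeta)L_1(\eta)-L_2(\eta)L_1(\zeta)L_2(\xi)\\
=(1-t)^2(\xi+\eta-\zeta)(T_1-T_2)+(1-t)\,\xi\eta\,(T_1^2-T_2^2)+\xi\eta\zeta\,D.
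\end{multline*}
This vanishes, because $\xi+\eta-\zeta=-\beta\xi\eta$, while $T_1^2-T_2^2=\beta(1-t)(T_1-T_2)$ and $D=0$ by Lemma~\ref{hecke}. Put $\delta=(u'-u)/(1+\beta u)$. Then $R=(1+\beta u)L(\delta)$ and $\delta\oplus(u\oplus z)=u'\oplus z$. Taking $(\xi,\eta)=(\delta,u\oplus z)$ gives \eqref{row}, and taking $(\xi,\eta)=(u\oplus z,\delta)$ gives \eqref{column}.
\end{proof}

\section{Computing the Partition Functions}\label{evaluation}

\subsection{The Biaxial Polynomials}

The base case is the frozen system of \cite{Frozen}.

\begin{proposition}\label{frozen}
We have $Z_{1,w_0}=G$.
\end{proposition}

\begin{proof}
In any state, each of the labels $1,\dots,n$ traces one path, which moves south and west from the top boundary to the left boundary. The path of $n$ enters in column $n$ and leaves in row $1$. So it turns at $(1,n)$ and runs along row $1$, where the other paths cross it vertically. The rest of column $n$ then carries only $+$. Row $1$ and column $n$ together contribute
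\[
(1-t)\prod_{j<n}(x_1\oplus y_j)\prod_{i>1}(1-tX_iY_n).
\]
What remains is $\mathfrak{S}_{1,w_0}$ for $S_{n-1}$, with variables $x_2,\dots,x_n$ and $y_1,\dots,y_{n-1}$. The formula follows by induction on $n$.
\end{proof}

In the next lemma, operators on polynomials act on the coordinates of a vector.

\begin{lemma}\label{exchange}
For $1\le i<n$ and $v,w\in S_n$,
\[
\mu_i^x\big(M\ket{v,+^n}\big)=T_iM\ket{v,+^n},
\qquad
\mu_i^y\big(\bra{w,+^n}M\big)=\bra{w,+^n}MT_i.
\]
\end{lemma}

\begin{proof}
Let $R=R(x_i,x_{i+1})$. Order the product \eqref{M} as $M=M'C_1\cdots C_nM''$, where $M'$ comes from the rows below $i+1$, $M''$ comes from the rows above $i$, and
\[
C_j=L_{i+j}(x_{i+1}\oplus y_j)\,L_{i+j-1}(x_i\oplus y_j).
\]
The subscripts in $M'$ are at least $i+2$, so $M'$ commutes with $R_i$. Those in $M''$ are at most $n+i-2$, so $M''$ commutes with $R_{n+i}$. Equation \eqref{row} says that $R_{i+j-1}C_j=(s_i^xC_j)R_{i+j}$. Hence
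\[
R_iM=(s_i^xM)\,R_{n+i}.
\]
Apply this to $\ket{v,+^n}$, on which $T_{n+i}$ acts by $-\beta t$. With $F=M\ket{v,+^n}$, we get
\[
(1-t)X_iF+(x_{i+1}-x_i)\,T_iF=(X_i-tX_{i+1})\,s_i^xF.
\]
Solving for $T_iF$ gives $T_iF=(X_i-tX_{i+1})\partial_i^xF-\beta tF=\mu_i^xF$.

The only properties of $T$ used here were \eqref{row} and $T\ket{{+}{+}}=-\beta t\ket{{+}{+}}$. The transpose $T^{\tr}$ has both, the first by transposing \eqref{column}. Also, the ordering rule in Proposition~\ref{product} is preserved if we reverse the product and exchange $i$ with $j$. So $M^{\tr}$ is the product \eqref{M} formed from $T^{\tr}$, with $\bx$ and $\by$ exchanged. The first identity for $M^{\tr}$ is the transpose of the second identity for $M$.
\end{proof}

\begin{theorem}\label{partition}
For all $v,w\in S_n$, we have $Z(\mathfrak{S}_{v,w})=\cG^{(\beta,q)}_{v,w}(\bx;\by)$.
\end{theorem}

\begin{proof}
If $w(i)>w(i+1)$, then $\bra{w,+^n}T_i=\bra{ws_i,+^n}+p\bra{w,+^n}$ by \eqref{T}. The first identity of Lemma~\ref{exchange} then gives
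\[
Z_{v,ws_i}=(\mu_i^x-p)Z_{v,w}=\pi_i^xZ_{v,w}.
\]
If $v(i)<v(i+1)$, then $T_i\ket{v,+^n}=\ket{vs_i,+^n}$, and the second identity gives
\[
Z_{vs_i,w}=\mu_i^yZ_{v,w}.
\]
Together with Proposition~\ref{frozen}, this shows that the $Z_{v,w}$ solve the recursion of Definition~\ref{biaxial}.
\end{proof}

\begin{example}
For $n=2$, the system $\mathfrak{S}_{1,1}$ has two states, and
\[
Z_{1,1}=(1-t)^3(1-tX_2Y_2)+(1-t)^2\beta^2t\,(x_1\oplus y_2)(x_2\oplus y_1).
\]
Expanding shows that this equals $\pi_1^xG=(1-t)^2(X_1-tX_2)(Y_1-tY_2)-\beta G$.
\end{example}

\subsection{Symmetries and the Specialization $q=0$}

The polynomials $\cG^{(\beta,q)}_{v,w_0}$ are built from $G$ by operators in $\by$, whereas the dual polynomials of Definition~\ref{classical} are built by operators in $\bx$. The following lemma converts one kind into the other.

\begin{lemma}\label{kernel}
For $1\le i<n$, we have $\mu_i^xG=\mu_{n-i}^yG$ and $\pi_i^xG=\pi_{n-i}^yG$.
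\end{lemma}

\begin{proof}
Put $j=n-i$, and write $G=Sf$ with $f=(x_i\oplus y_j)(1-tX_{i+1}Y_{j+1})$. In a column other than $j$ and $j+1$, the cells in rows $i$ and $i+1$ lie strictly on the same side of the antidiagonal, so $s_i^x$ exchanges their factors in $G$. The cells $(i,j+1)$ and $(i+1,j)$ lie on the antidiagonal and contribute no variables. Hence $S$ is fixed by $s_i^x$, and likewise by $s_j^y$. Now
\[
\beta f=X_iY_j+tX_{i+1}Y_{j+1}-\big(1+tX_iX_{i+1}Y_jY_{j+1}\big),
\]
and the term in parentheses is fixed by both exchanges. So $\partial_i^xf=Y_j-tY_{j+1}$ and $\partial_j^yf=X_i-tX_{i+1}$. Therefore
\[
(X_i-tX_{i+1})\,\partial_i^xG=(Y_j-tY_{j+1})\,\partial_j^yG,
\]
and both claims follow from \eqref{operators}.
\end{proof}

\begin{theorem}\label{special}
Let $w=w_0s_{i_1}\cdots s_{i_k}$, where $k=\ell(w_0)-\ell(w)$. For all $q$,
\begin{align}
Z_{1,w}(\bx;\by)&=\pi^x_{i_k}\cdots\pi^x_{i_1}G=Z_{1,w^{-1}}(\by;\bx),\label{Gsym}\\
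Z_{w_0w^{-1},w_0}(\bx;\by)&=\mu^x_{i_k}\cdots\mu^x_{i_1}G=Z_{w_0w,w_0}(\by;\bx).\label{Hsym}
\end{align}
At $q=0$, the polynomial \eqref{Gsym} is $\cG^{(\beta)}_w(\bx;\by)$, and the polynomial \eqref{Hsym} is $\cH^{(\beta)}_w(\bx;\by)$.
\end{theorem}

\begin{proof}
Use Lemma~\ref{kernel} on the operator next to $G$, move the resulting operator in $\bx$ to the left of those in $\by$, and repeat. This gives
\begin{equation}\label{convert}
\mu^y_{n-i_1}\cdots\mu^y_{n-i_k}G=\mu^x_{i_k}\cdots\mu^x_{i_1}G,
\end{equation}
and the same identity with $\pi$ in place of $\mu$.

The words $w_0w=s_{i_1}\cdots s_{i_k}$ and $w_0w^{-1}=s_{n-i_k}\cdots s_{n-i_1}$ are reduced. So Theorem~\ref{partition} gives
\begin{align*}
Z_{1,w}&=\pi^x_{i_k}\cdots\pi^x_{i_1}G,
&Z_{1,w^{-1}}&=\pi^x_{n-i_1}\cdots\pi^x_{n-i_k}G,\\
Z_{w_0w^{-1},w_0}&=\mu^y_{n-i_1}\cdots\mu^y_{n-i_k}G,
&Z_{w_0w,w_0}&=\mu^y_{i_k}\cdots\mu^y_{i_1}G.
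\end{align*}
Exchange $\bx$ and $\by$ in the two formulas on the right, which leaves $G$ fixed. Then \eqref{convert} and its analogue for $\pi$ yield \eqref{Gsym} and \eqref{Hsym}.

At $q=0$, the polynomial $G$ becomes $\prod_{i+j\le n}(x_i\oplus y_j)$, and the operators $\pi_i^x$ and $\mu_i^x$ become $\partial_i^xX_{i+1}$ and $X_i\partial_i^x$. The middle terms of \eqref{Gsym} and \eqref{Hsym} are then the result of running the recursions of Definition~\ref{classical} along the chosen word. The outer terms do not depend on that word, so they solve those recursions.
\end{proof}

Theorems~\ref{ybe}, \ref{partition}, and~\ref{special} together prove the Main Theorem.

\end{document}
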